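\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theostar}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\add}{add}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}\newcommand{\bZ}{\mathbb Z}
\newcommand{\bM}{\mathbf M}

\begin{document}
\title{The cluster category of a surface with punctures and holes}
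\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the indecomposable objects of the cluster category of a punctured surface with boundary, without assuming that each boundary component carries a marked point. An unmarked component, or hole, makes the category Hom-infinite, and its objects can no longer be read off from modules over the Jacobian algebra. We show that the category is nevertheless Krull--Schmidt. Its indecomposable objects are given by open curves with an integer at each end lying in a hole, by loops with local systems, and by one further discrete family for each hole. Without holes, this is a theorem of Amiot and Plamondon.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fomin, Shapiro and Thurston \cite{FST} attached a cluster algebra to a marked surface and described its cluster variables by tagged arcs. On the categorical side, a triangulation $\tau$ determines a quiver with potential \cite{LF}, and hence a cluster category $\cC_\tau$ \cite{Ami}. For surfaces with boundary and no punctures, Br\"ustle and Zhang \cite{BZ} described all indecomposable objects of $\cC_\tau$ by curves. Amiot and Plamondon \cite{AP} extended this to punctured surfaces with boundary, by viewing the punctures as orbifold points of order two. Related descriptions and later developments can be found in \cite{QZ,Chr22,GLW,CFQZ}.

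In all these descriptions the Jacobian algebra is finite-dimensional. In \cite{AP} this comes from the hypothesis that every boundary component carries a marked point. Let us call a component without marked points a \emph{hole}. Once shrunk to a point, a hole behaves like a puncture whose term in the potential has coefficient zero. The Jacobian algebra is then infinite-dimensional and $\cC_\tau$ is Hom-infinite. The best known example is a once-punctured closed surface with the sum of the triangles as potential, which is non-degenerate \cite{Lad}. In this situation, modules over the Jacobian algebra only account for the subcategory of finitely presented objects studied by Plamondon \cite{Pla}, and this subcategory is not stable under the shift.

In this paper we remove the hypothesis, and classify the objects of the whole category. Let $G$ be the orbifold fundamental group of the surface. An \emph{open curve} is a homotopy class of curves on the orbifold with ends at marked points or holes, other than a constant curve or a boundary segment. It is \emph{labelled} by choosing an integer for each end at a hole. A \emph{loop} is a primitive closed curve of infinite order which is not homotopic to a hole. We lift curves to the universal cover, and write $G_\gamma$ for the stabilizer of $\gamma$ together with its labels.

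\begin{theostar}[Theorem \ref{main}]
Let $\Sigma$ be a marked surface with non-empty boundary, possibly with punctures, and let $\cH$ be its set of holes. Let $\tau$ be a triangulation in which each puncture is enclosed by a self-folded triangle, and let $k$ be a field of characteristic different from $2$. Then $\cC_\tau$ is a Krull--Schmidt category. Its indecomposable objects are in bijection with the disjoint union of the following sets:
\begin{itemize}
\item the $G$-orbits of pairs $(\gamma,V)$, where $\gamma$ is a labelled open curve and $V$ is a simple representation of $G_\gamma$, a group of order at most two;
\item the $G$-orbits of pairs $(\gamma,V)$, where $\gamma$ is a loop and $V$ is a finite-dimensional indecomposable representation of $G_\gamma$, an infinite cyclic or infinite dihedral group;
\item the set $\cH\times\bZ\times\bZ_{\geq1}$.
\end{itemize}
\end{theostar}

For $\cH=\emptyset$ this is the main theorem of \cite{AP} (see Remark \ref{AP}). In general the surface may have no marked point at all on its boundary. Plamondon's subcategory turns out to consist of the curves whose labels lie in $\{0,1\}$ (Corollary \ref{pr}). Thus the two tags at an end of an arc extend to a $\bZ$-indexed family. The other labels and the third family lie outside this subcategory, and to our knowledge no classification including them was known. We do not treat closed surfaces without holes, nor punctures in characteristic $2$.

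\medskip

The proof has two parts. We first show that $\cC_\tau$ has a degenerate t-structure with semisimple heart. Using it, we show that an object is determined by a two-term complex together with a graded module over $k(\!(x)\!)[\theta]$ for each hole. This leads to the problem of classifying modules over the Jacobian algebra equipped with a filtration of their generic fibre. We solve it by encoding the filtration in the lengths of the strings of a finite-dimensional quotient.

Several ideas come from earlier work. Without filtration, the module problem is of the kind solved by Burban and Drozd \cite{BD04} and by Crawley-Boevey \cite{CB18}. The description of objects by gluing along generic fibres is modelled on the categories of triples of \cite{BD17}, and our lifting argument is a variant of Maranda's \cite{Mar}. The operator $\theta$ was suggested by Christ's work on Ginzburg algebras of surfaces \cite{Chr21,Chr22}, where a polynomial variable of this degree plays a central role. The only classification that we use is that of finite-dimensional modules over clannish algebras \cite{BR,CB89}.

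\medskip

Section \ref{s1} introduces the algebras and the modules associated with curves. Filtered modules are classified in Section \ref{s2}. In Section \ref{s3} we construct the t-structure and prove the gluing theorem. These results are combined in Section \ref{s4}, and Section \ref{s5} contains examples.

\subsection*{Conventions}
The field $k$ has characteristic different from $2$; this is only needed when there are punctures. Paths are composed from left to right and modules are right modules, so an arrow $e\to f$ acts as a map $M_e\to M_f$. Gradings are cohomological, and $X^{\leq n}$, $X^{>n}$ denote truncations.

\section{Surfaces with holes and their Jacobian algebras}\label{s1}

\subsection{The quiver with potential}
Let $\Sigma$ be a compact connected oriented surface with non-empty boundary. Let $\cM$ be a finite set of points on the boundary and $\cP$ a finite set of punctures. Both may be empty. We shrink each hole to a point and denote the set of these points by $\cH$. We fix an ideal triangulation $\tau$ with vertex set $\cM\cup\cH\cup\cP$ in which each puncture is the inner vertex of a self-folded triangle. The once-punctured monogon and the twice-punctured disc without marked points are excluded.

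We remove the self-folded triangles around the punctures and call their outer sides \emph{special} arcs. The other remaining arcs are \emph{ordinary}. A \emph{corner} is an angle of a remaining triangle whose two sides are arcs. The orientation orders these sides, and we write $a\colon e\to f$.

The quiver $Q$ has one vertex $e$ for each ordinary arc, and two vertices $e^+,e^-$ for each special arc. In the second case we define the elements $e=e^++e^-$ and $s_e=e^+-e^-$ of the path algebra. A corner $a\colon e\to f$ gives one arrow from each vertex of $e$ to each vertex of $f$, and we also write $a$ for the sum of these arrows. Loops and $2$-cycles are kept. The potential $S$ is the sum, over the triangles with three corners $a,b,c$, of all the cycles occurring in $abc$. For $\cH=\emptyset$ this agrees with the quiver with potential of \cite{AP}.

The complete Ginzburg dg algebra $\Gamma$ is generated by the arrows $\alpha$ of $Q$, by reversed arrows $\bar\alpha$ of degree $-1$, and by loops $t_i$ of degree $-2$. Its differential is given by
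\[d\bar\alpha=\partial_\alpha S,\qquad dt_i=e_i\sum_\alpha(\alpha\bar\alpha-\bar\alpha\alpha)e_i.\]
For a corner $a$, let $\bar a$ be the sum of the corresponding $\bar\alpha$. In a triangle with corners $a,b,c$ we have $d\bar a=bc$, $d\bar b=ca$ and $d\bar c=ab$.

Let $\cD$ be the derived category of $\Gamma$, and $\cD_{fd}$ the subcategory of objects with finite-dimensional total homology. We use two facts from \cite[Section 2 and Appendix]{KY}: we have $\cD_{fd}\subset\per\Gamma$, and
\begin{equation}\label{CY}
\Hom_\cD(Y,X)\cong\Hom_\cD(X,Y[3])^*\qquad(X\in\per\Gamma,\ Y\in\cD_{fd}).
\end{equation}
The same holds for $\Gamma^{\rm op}$. The \emph{cluster category} is $\cC=\cC_\tau=\per\Gamma/\cD_{fd}$, and the \emph{Jacobian algebra} is $J=H^0\Gamma$.

\subsection{The universal cover}
Folding each special arc at its midpoint and deleting $\cH$ gives an orbifold whose singular points, of order two, correspond to the punctures. Its fundamental group $G$ acts on the universal cover. The cover is tiled by lifted triangles, which are permuted freely, and the dual graph is a tree. The stabilizer of a lifted arc has order two if the arc is special, and is trivial otherwise.

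A vertex over $\cM$ lies in finitely many triangles. A vertex over $\cH$ is called a \emph{cusp}. The triangles at a cusp form a two-sided infinite sequence, and a generator of the stabilizer of the cusp shifts this sequence by one \emph{turn}.

The algebra $J$ is topologically generated by the idempotents, the $s_e$ and the corners. The product of two consecutive corners of a triangle is zero. We therefore regard a $J$-module as a $G$-equivariant family of vector spaces $M_e$, indexed by the lifted arcs, with a map $M_e\to M_f$ for each lifted corner. The involution fixing a special arc acts by $s_e$. In the cover, the non-zero paths are those which turn around a single vertex.

If the cusp $v$ is an end of $e$, let $z_{e,v}$ be the endomorphism of $M_e$ which goes one turn around $v$ and returns by the group action. The endomorphisms attached to the two ends of $e$ annihilate each other. Let $x$ act on $M_e$ by the sum of the $z_{e,v}$. Then $x$ is a central element of $J$, and $J$ is a finitely generated module over $R=k[\![x]\!]$. Put
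\[K=k(\!(x)\!),\qquad M_K=M\otimes_RK.\]

If $x$ is invertible on $M$, then $M_e=\bigoplus_vM_{e,v}$, where $M_{e,v}$ is the image of $z_{e,v}$. A corner $e\to f$ at a cusp $v$ maps $M_{e,v}$ isomorphically onto $M_{f,v}$ and kills the other summand. The corners over $\cM$ act by zero. Hence $J_K$ is semisimple, and a $J_K$-module amounts to a $K$-vector space for each hole.

\subsection{Modules associated with walks}
A \emph{walk} is the sequence of arcs crossed by a non-trivial reduced path, finite or infinite, in the dual tree. We identify a walk with its reverse. A walk $w$ defines a representation $k_w$, with $k$ at each arc of $w$ and the identity at each corner between consecutive arcs.

A \emph{run} is a maximal part of $w$ whose corners lie at one vertex. Along a run, all arrows point the same way. A finite end of $w$ \emph{points to} the vertex opposite its last arc, in the triangle beyond that arc. An infinite end is a \emph{tail} if it is eventually a run around a cusp with the arrows pointing outwards.

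\begin{definition}
A walk is \emph{open} if each of its ends is finite or a tail. It is \emph{labelled} by choosing an integer for each tail. A walk is a \emph{loop} if its stabilizer is infinite and it is not a single run.
\end{definition}

Let $G_w$ be the stabilizer of $w$ and its labels. It has order at most two if $w$ is open, and is infinite cyclic or infinite dihedral if $w$ is a loop. For a finite-dimensional representation $V$ of $G_w$, let $M(w,V)$ be the completion, for the arrow ideal, of the induced representation
\[\bigoplus_{g\in G/G_w}g(k_w\otimes V).\]
It is a finitely generated $J$-module. Spans in it are always understood to be closed.

\begin{theorem}[\cite{BR,CB89}]\label{fd}
The finite-dimensional indecomposable $J$-modules are the $M(w,V)$ with $w$ a finite walk or a loop and $V$ indecomposable. Two of them are isomorphic if and only if the pairs $(w,V)$ are conjugate under $G$.
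\end{theorem}

This is the classification of \cite[Theorem 3.8]{CB89}, applied to the clannish algebras obtained from $J$ by killing long paths. The special loops are the $s_e$, with $s_e^2=e$. Strings and bands are the $G$-orbits of finite walks and of loops, a special letter being read at each crossing of a special arc. Since $s_e$ is an involution, the direction of such a letter plays no role. The symmetric words are those reversed by an element of $G$.

\section{Filtered modules}\label{s2}

\subsection{The classification}
A \emph{filtered module} is a finitely generated $J$-module $M$ with an increasing filtration $(F_\ell)_{\ell\in\bZ}$ of $M_K$ by $J_K$-submodules, such that $F_\ell=0$ for $\ell\ll0$ and $F_\ell=M_K$ for $\ell\gg0$. Morphisms must respect the filtrations. The space $M(w,V)_K$ is the direct sum of the parts spanned by the tails with a given label. We filter it by letting $F_\ell$ be the sum of the parts with label at most $\ell$.

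\begin{theorem}\label{filt}
Every filtered module is a finite direct sum of filtered modules $M(w,V)$, with $w$ a labelled open walk or a loop and $V$ indecomposable. These have local endomorphism rings. Two of them are isomorphic if and only if the pairs $(w,V)$ are conjugate under $G$.
\end{theorem}

Only finitely many filtered modules occur at a time, so we may assume $F_0=0$ and $F_r=M_K$. Let $M^j$ be the preimage of $F_j$ in $M$. Thus $M^0$ is the $R$-torsion of $M$, and each $M/M^j$ is torsion-free. In $M(w,V)$, the submodule $M^j$ is spanned by the basis vectors from which no path leads into a tail of label greater than $j$.

\subsection{Truncation}
Let $I\subset J$ be the ideal generated by the corners at the holes, so that $xJ\subset I$. For $D\geq1$ put
\[U=\sum_{j=1}^rx^{jD}M^jI,\qquad T_DM=M/U.\]
Then $T_D$ is an additive functor to finite-dimensional modules. By Nakayama's lemma it kills no non-zero object.

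\begin{lemma}\label{shape}
Let $M$ be a filtered module. There is an integer $m$ such that the following holds for all large $D$ and all summands $M(w,V)$ of $T_DM$. A run of $w$ around a cusp makes either at most $m$ turns, or between $jD-m$ and $jD+m$ turns for some $1\leq j\leq r$. In the second case its last arc, in the direction of the arrows, is an end of $w$.
\end{lemma}

\begin{proof}
Choose $m_0$ with $x^{m_0}M^0=0$, so that $x^{m_0}M$ is torsion-free, and let $D>m_0$. Let $e$ be an arc ending at a cusp $v$. Put $z=z_{e,v}$, $N=M_ez$ and $N^j=N\cap M^j$. On $N$ the element $x$ acts as $z$. We claim that
\[\sum_jx^{jD+1}N^j\ \subset\ N\cap U\ \subset\ \sum_jx^{jD-1}N^j.\]
The first inclusion is clear. Write $u\in N\cap U$ as $\sum x^{jD}y_j$ with $y_j\in M^j_e$, and put $u'=\sum x^{jD-1}y_jz$. Then $xu'=uz=xu$. Both $u$ and $u'$ lie in $x^{m_0}M$, so $u=u'$. This proves the claim.

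The filtration $(N^j)$ splits over $R$. Hence the quotients of $N$ by the two outer terms are
\[N^0\oplus\bigoplus_j(R/x^{jD\pm1})^{n_j},\]
with the same multiplicities $n_j$. Elementary divisors can only decrease under a surjection. So those of $N/(N\cap U)=(T_DM)_ez$ have exponents at most $m_0$, or within $1$ of some $jD$. A run around $v$ through $e$ gives a Jordan block of $z$ on $(T_DM)_e$, whose size is within $1$ of its number of turns. The first assertion follows, with $m=m_0+3$.

Now suppose that a run around $v$ with more than $m$ turns ends at $e$, and that $w$ continues beyond $e$. Let $c$ be the corner into $e$ at $v$, and $c'$ the corner into $e$ at its other end $v'$. Then $w$ continues against $c'$. So there are $y,y'\in M$ with
\[yz^{m_0+1}\notin U,\qquad yz^{m_0+1}-y'c'\in U.\]
By the definition of $U$, this difference has the form $uc+u'c'$ with both terms in $U$. The element
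\[yz^{m_0+1}-uc=(y'+u')c'\]
lies in $x^{m_0}M$. Its image in $M_K$ lies in the summand attached to $v$ and in the one attached to $v'$, the latter being zero if $v'$ is not a cusp. So this element is zero, and $yz^{m_0+1}=uc\in U$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{filt}}
For large $D$ we have $T_DM(w,V)=M(w_D,V)$. Here $w_D$ is obtained from $w$ by cutting each tail of label $j$ after about $jD$ turns, with an error independent of $D$. This construction is equivariant, and $w$ and its labels can be recovered from $w_D$. Theorem \ref{fd} therefore gives the assertion on isomorphisms, and shows that $M(w,V)$ is indecomposable as a filtered module. Its endomorphism ring is a finite algebra over the complete local ring $R$, so it is local.

It remains to decompose an arbitrary filtered module $M$. Regard the chain $\bM=(M^1\subset\dots\subset M^r)$ as a module over the algebra $\mathbf J$ of triangular $r\times r$ matrices over $J$. Since $J_K$ is semisimple and the maps in the chain are injective, $\bM_K$ is projective over $\mathbf J_K$. Hence multiplication by some power of $x$ on $\bM$ factors through a projective module. Enlarge the integer $m$ of Lemma \ref{shape} so that $x^m$ kills $M^0$ and the functor $\Ext^1_{\mathbf J}(\bM,-)$. Take $D=4n$, with $n\geq2m+2$ large.

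\medskip
\emph{Step 1: a candidate.} Decompose $T_DM$ by Theorem \ref{fd}. By Lemma \ref{shape}, each run with about $jD$ turns can be prolonged to a tail, to which we give the label $j$. If this enlarges the stabilizer of a walk, we replace $V$ by the induced representation. We obtain a direct sum $M'$ of filtered modules of the required form, and a surjection $M'\to T_DM$. Its kernel $U'$ is spanned by the added basis vectors.

The runs which were not prolonged make at most $m$ turns around cusps, so $x^{m+1}$ kills the torsion of $M'$. Also, the inclusions
\begin{equation}\label{close}
\sum_jx^{jD+m+1}M^j\ \subset\ U\ \subset\ \sum_jx^{jD-m-1}M^j
\end{equation}
hold both for $(M,U)$ and for $(M',U')$. For $(M',U')$, use the fact that every basis vector of a prolonged run of label $j$, except possibly the first, lies in $M'^j$.

\medskip
\emph{Step 2: comparison modulo $x^n$.} Let $(M,U)$ satisfy \eqref{close} and put $N=M/U$. Then $N/x^nN=M/x^nM$. We claim that the image of $M^j$ in this quotient is the image of the kernel of $x^{jD+2n}$ on $N$.

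Indeed, $x^{jD+2n}M^j\subset U$. Conversely, if $x^{jD+2n}y\in U$, then
\[x^{jD+2n}y\in M^j+x^{(j+1)D-m-1}M.\]
Since $M/M^j$ is torsion-free, $y\in M^j+x^{2n-m-1}M\subset M^j+x^nM$. This proves the claim.

The image of $M^j$ is $M^j/x^nM^j$, again because $M/M^j$ is torsion-free. So the isomorphism $M/U\cong M'/U'$ induces an isomorphism of $\mathbf J$-modules $\bM/x^n\bM\cong\bM'/x^n\bM'$.

\medskip
\emph{Step 3: lifting.} The obstruction to lifting the resulting map $\bM\to\bM'/x^n\bM'$ lies in $\Ext^1_{\mathbf J}(\bM,x^n\bM')$. As $x^{n-m}\bM'$ is torsion-free, the inclusion $x^n\bM'\subset x^{n-m}\bM'$ is isomorphic to multiplication by $x^m$. It therefore kills the obstruction. So the map $\bM\to\bM'/x^{n-m}\bM'$ lifts to a morphism $\psi\colon\bM\to\bM'$, and $\psi$ is surjective by Nakayama's lemma.

The $R$-modules $M$ and $M'$ are isomorphic modulo $x^n$, and their torsion is killed by $x^{n-1}$. Hence they are isomorphic, and the surjection $\psi$ is bijective. It is an isomorphism of filtered modules. \qed

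\section{The cluster category in the presence of holes}\label{s3}

\subsection{A perfect module at each hole}
Let $c\colon g\to e$ be a corner at a hole $p$. Let $a\colon e\to f$ and $b\colon f\to g$ be the other corners of its triangle. If the side opposite $p$ is a boundary segment, we set $f$, $a$, $b$, $\bar a$ and $\bar b$ equal to zero. Since $d\bar c=ab$, we can form the dg module
\[L_c=e\Gamma/(a\Gamma\oplus\bar c\,\Gamma).\]
It is quasi-isomorphic to the cone of the inclusion $a\Gamma\oplus\bar c\,\Gamma\subset e\Gamma$. This cone is
\begin{equation}\label{res}
\widetilde L_c=y_0e\Gamma\oplus y_1f\Gamma\oplus y_2g\Gamma,\qquad dy_1=y_0a,\quad dy_2=y_0\bar c-y_1b,
\end{equation}
with $y_i$ of degree $-i$. In particular $L_c$ is perfect.

We give the generators $\alpha$, $\bar\alpha$, $t_i$ the \emph{weights} $1$, $2$, $3$. The differential preserves weights, and in each degree $\Gamma$ and $L_c$ are the products of their weight components.

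\begin{proposition}\label{L}
The homology of $L_c$ is concentrated in degree $0$, where it is $eJ/aJ$.
\end{proposition}

\begin{proof}
Suppose first that $e$ is ordinary. Let $a',b',c'$ be the corners of the triangle on the other side of $e$, with $a'$ starting at $e$. Thus $a'$ is the corner which follows $c$ around $p$. The part of $e\Gamma$ of positive weight is
\[a\Gamma\oplus\bar c\,\Gamma\oplus a'\Gamma\oplus\bar c'\Gamma\oplus t_e\Gamma,\]
and we have
\[dt_e=a\bar a-\bar cc+a'\bar a'-\bar c'c',\qquad d\bar c'=a'b'.\]
So the part of $L_c$ of positive weight is free on $a',\bar c',t_e$, with $d\bar c'=a'b'$ and $dt_e=a'\bar a'-\bar c'c'$. By \eqref{res} it is $\widetilde L_{a'}$, with weights raised by one.

If $e$ is special, the corner which follows $c$ around $p$ is $a$. The formulas above hold with
\[a'=s_ea,\quad b'=b,\quad c'=cs_e,\quad \bar a'=\bar as_e,\quad\bar c'=s_e\bar c,\quad t_e=2(t_{e^+}+t_{e^-}).\]
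The generators $a',\bar c',t_es_e$ identify the part of $L_c$ of positive weight with $\widetilde L_a$.

The part of weight zero lies in degree zero. The result follows by induction on the weight, simultaneously for all corners at $p$.
\end{proof}

Let $M$ be a $J$-module. By \eqref{res}, $\RHom(L_c,M)$ is, up to signs, the complex
\begin{equation}\label{cx}
M_e\xrightarrow{\ a\ }M_f\xrightarrow{\ b\ }M_g
\end{equation}
in degrees $0,1,2$. Lift the triangle to the cover, and let $v$ be the cusp at the corner $c$. If $x$ is invertible on $M$, then $a$ and $b$ cancel the summands attached to the other two vertices. So the cohomology of \eqref{cx} is $M_{e,v}$ in degree $0$ and $M_{g,v}$ in degree $2$. In particular $(L_c)_K$ is the simple $J_K$-module attached to $p$. We choose one corner at each hole $p$, and write $L_p$ for the corresponding module.

\begin{corollary}\label{trunc}
Every finitely generated $J$-module is perfect over $\Gamma$. The category $\per\Gamma$ is stable under truncation, and its objects have finitely generated homology in each degree.
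\end{corollary}

\begin{proof}
A finitely generated module receives a map from a sum of modules $L_p$ which becomes invertible over $K$. The kernel and cokernel are finite-dimensional, so the module is perfect. The top homology of a perfect object is finitely generated. It is therefore perfect, and we conclude by descending induction on the degree.
\end{proof}

\subsection{A t-structure on $\cC$}

\begin{lemma}\label{loc}
Let $X\in\per\Gamma$ and let $M$ be a finitely generated $J$-module. With $R$ acting through $M$, we have
\[\Hom_\cC(X,M)=\Hom_\cD(X,M)\otimes_RK,\qquad\Hom_\cC(M,X)=\Hom_\cD(M,X)\otimes_RK.\]
\end{lemma}

\begin{proof}
Multiplication by $x$ on $M$ has finite-dimensional kernel and cokernel, so it is invertible in $\cC$. By Corollary \ref{trunc} and \eqref{CY}, the morphism spaces between $M$ and an object of $\cD_{fd}$ are finite-dimensional. They are thus killed by a power of $x$. So any morphism from or to $M$ with cone in $\cD_{fd}$ divides a power of $x$. The formulas now follow from the calculus of fractions.
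\end{proof}

The standard t-structure of $\per\Gamma$ descends to $\cC$. Indeed, let $X\in\cD^{\leq0}$ and $Y\in\cD^{>0}$ be perfect, and consider a fraction $X\leftarrow X'\to Y$. Then $X'^{>0}\in\cD_{fd}$, so we may replace $X'$ by $X'^{\leq0}$, and the fraction is zero.

By Lemma \ref{loc}, the heart $\cA$ is the semisimple category of finitely generated $J_K$-modules. Its simple objects are the $L_p$. The cohomology functors are $h^i(X)=H^i(X)_K$. This t-structure is degenerate: a non-zero object may have $h^i=0$ for all $i$.

\begin{lemma}\label{ext}
\begin{enumerate}
\item We have $\Hom_\cC(L_p,L_q[i])=0$ unless $p=q$ and $i\in\{0,2\}$.
\item We have $\Hom_\cC(L_p,L_p[2])=K\xi$, where $\xi\lambda=\varphi_p(\lambda)\xi$ for all $\lambda\in K$ and some automorphism $\varphi_p$ of $K$.
\item If $A\in\cA$, $Z\in\cC^{\leq0}$ and $i\geq3$, then $\Hom_\cC(A,Z[i])=0$.
\end{enumerate}
\end{lemma}

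\begin{proof}
Part (1) follows from Lemma \ref{loc} and \eqref{cx}. Part (3) follows from Lemma \ref{loc} and \eqref{res}.

By \eqref{cx}, the space $\Hom_\cD(L_p,L_p[2])$ modulo torsion is free of rank one over $R$, acting on the target. Choose a generator $\xi$ which is homogeneous for the weight. Precomposition defines a $k$-algebra endomorphism $\varphi_p$ of $K$ preserving $R$. Since $x$ is homogeneous on $L_p$, comparing weights gives $\varphi_p(x)=\mu x$ with $\mu\in k$. We have $\mu\neq0$ because $x$ is invertible in $\cC$. So $\varphi_p$ is the substitution $x\mapsto\mu x$, which is bijective.
\end{proof}

By (2), a morphism $A\to B[2]$ with $A,B\in\cA$ amounts to a semilinear map $A\to B$. The connecting morphisms $h^i(X)\to h^{i-1}(X)[2]$ therefore give natural semilinear maps
\[\theta\colon h^i(X)\to h^{i-1}(X).\]
We twist the $K$-structure of $h^i(X)$ by the appropriate powers of the $\varphi_p$, leaving $h^0(X)$ unchanged, so that $\theta$ becomes linear. Then $h(X)=\bigoplus_ih^i(X)$ is a graded module over $J_K[\theta]$, with $\theta$ of degree $-1$.

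\begin{lemma}\label{crit}
We have $\Hom_\cC(X,B[-i])=0$ for all $B\in\cA$ if and only if $\theta\colon h^{i+1}(X)\to h^i(X)$ is surjective and $\theta\colon h^{i+2}(X)\to h^{i+1}(X)$ is injective.
\end{lemma}

\begin{proof}
We may replace $X$ by $X^{>i-3}$, which is bounded. By Lemma \ref{ext}(1), the spectral sequence of its filtration by truncations has only the terms $\Hom(h^jX,B)$ and $\Hom(h^jX,B[2])$. Its only differentials are the maps
\[\Hom(h^jX,B)\to\Hom(h^{j+1}X,B[2])\]
given by composition with $\theta$. So $\Hom_\cC(X,B[-i])$ is an extension of the kernel of this map for $j=i$ by its cokernel for $j=i+1$. As $\cA$ is semisimple, the lemma follows.
\end{proof}

Since $X$ is perfect, Lemmas \ref{loc} and \ref{crit} show that $\theta$ is bijective in all sufficiently low degrees. Thus $h$ is a functor from $\cC$ to the category $\cG$ of finitely generated graded $J_K[\theta]$-modules. For $N\in\cG$, let $N_\infty\in\cA$ be the colimit of the $N^i$ along $\theta$.

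\subsection{Gluing}

\begin{lemma}\label{glue}
\begin{enumerate}
\item Let $\psi\colon X^{\leq n}\to Y^{\leq n}$ be a morphism in $\cC$. Let $\chi\colon h(X)\to h(Y)$ be a morphism in $\cG$ which agrees with $h(\psi)$ in degrees $\leq n$. Then some morphism $X\to Y$ induces both $\psi$ and $\chi$.
\item Let $Z\in\cC^{\leq n}$ and $N\in\cG$ with $N^{\leq n}\cong h(Z)$. Then there is $X\in\cC$ with $X^{\leq n}\cong Z$ and $h(X)\cong N$, compatibly with the given isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z\in\cC^{\leq n}$ and $A\in\cA$. By Lemma \ref{ext}(3), the natural map
\[\Hom_\cC(A[-n-1],Z[1])\to\Hom_\cC(A,h^n(Z)[2])\]
is bijective. Hence, in the triangle
\[X^{\leq n}\to X^{\leq n+1}\to h^{n+1}(X)[-n-1]\to X^{\leq n}[1],\]
the last morphism is determined by $\theta\colon h^{n+1}(X)\to h^n(X)$, and every map $\theta$ can occur. Taking a cone gives (2) up to degree $n+1$. In (1), the square formed by $\psi$, $\chi^{n+1}$ and the connecting morphisms commutes. It extends to a morphism of triangles, which gives (1) up to degree $n+1$. Finitely many such steps finish the proof.
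\end{proof}

Let $\cC_0\subset\cC$ be the full subcategory of objects $Z$ such that $h(Z)=h^0(Z)[\theta]$. Let $\cE$ be the category of triples $(Z,N,\iota)$ with $Z\in\cC_0$, $N\in\cG$ and $\iota\colon N_\infty\cong h^0(Z)$. Its morphisms are the compatible pairs of morphisms.

We call an additive functor a \emph{representation equivalence} if it is full, is essentially surjective and reflects isomorphisms. Such a functor is bijective on isomorphism classes. It also preserves and reflects the property of having a local endomorphism ring, since its kernel lies in the radical.

\begin{theorem}\label{triples}
There are representation equivalences $\cC\to\cE'\leftarrow\cE$. If $X$ corresponds to $(Z,N,\iota)$, then $N\cong h(X)$.
\end{theorem}

\begin{proof}
Let $\cC_\infty$ have the same objects as $\cC$, and morphism spaces
\[\varinjlim_{n\to-\infty}\Hom_\cC(X^{\leq n},Y^{\leq n}).\]
The functor $X\mapsto h(X)_\infty$ is defined on $\cC_\infty$. Let $\cE'$ be the category of triples $(Z,N,\iota)$ with $Z\in\cC_\infty$, $N\in\cG$ and $\iota\colon N_\infty\cong h(Z)_\infty$.

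By Lemma \ref{glue}, the functor $X\mapsto(X,h(X),\mathrm{id})$ is full and essentially surjective. Suppose that it sends $\psi$ to an isomorphism. Then $\psi^{\leq n}$ is invertible for $n\ll0$. The morphism $\psi^{>n}$ is also invertible, since it is a morphism of bounded objects which is invertible on cohomology. So $\psi$ is invertible.

The triples in $\cE'$ with $N=N^0[\theta]$ form a category equivalent to $\cC_\infty$, because such an $N$ is determined functorially by $N_\infty$. Their preimage in $\cC$ is $\cC_0$. Hence $\cC_0\to\cC_\infty$ is a representation equivalence, and so is the induced functor $\cE\to\cE'$.
\end{proof}

\section{Indecomposable objects of $\cC_\tau$ in terms of curves}\label{s4}

\subsection{Two-term complexes}
Let $\cT\subset\per\Gamma$ be the full subcategory of cones of morphisms in $\add\Gamma$. Equivalently, $\cT$ consists of the perfect $X\in\cD^{\leq0}$ with $\Hom_\cD(X,\Gamma[i])=0$ for $i\geq2$. The first assertion below is due to Amiot and Plamondon \cite{Ami,Pla}; we recall the argument.

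\begin{proposition}\label{two}
The functor $\cT\to\cC$ is fully faithful. Its essential image consists of the objects $X$ such that $h(X)$ is projective with generators in degrees $0$ and $-1$.
\end{proposition}

\begin{proof}
Let $X,Y\in\cT$. A morphism from $X$ to an object $W\in\cD_{fd}$ factors through $W^{\leq0}$. By \eqref{CY}, there are no non-zero morphisms from $W^{\leq0}$ or $W^{\leq0}[-1]$ to $Y$. The first vanishing gives faithfulness, and the second gives fullness.

By Lemma \ref{crit}, the condition on $h(X)$ says that $h^i(X)=0$ for $i>0$ and that $\Hom_\cC(X,B[i])=0$ for $i\geq2$ and $B\in\cA$. Objects of $\cT$ satisfy it by Lemma \ref{loc}.

Conversely, let $X$ satisfy it. After truncation we may assume $X\in\cD^{\leq0}$. Put $X^\vee=\RHom(X,\Gamma)$, a perfect $\Gamma^{\rm op}$-module. Let $N=H^r(X^\vee)$ be its top homology, and suppose $r\geq2$. Since $\RHom(X,\Gamma^{<0})$ has homology in degrees $<r$, we have $N=\Hom_\cD(X,J[r])$. This is a finitely generated $R$-module, and $N_K=\Hom_\cC(X,J[r])=0$. So $N$ is finite-dimensional.

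Dualizing the truncation triangle of $X^\vee$ gives a triangle
\[N^\vee[r]\to X\to X'\to N^\vee[r+1],\qquad X'^\vee=(X^\vee)^{<r}.\]
By \eqref{CY}, the homology of $N^\vee$ is finite-dimensional and lies in degree $3$. Hence $X'\cong X$ in $\cC$, and $X'\in\cD^{\leq0}$ because $r\geq2$. Repeating this, we reach an object of $\cT$.
\end{proof}

For a finitely generated module $M$, let $X_M\in\cT$ be the cone of a minimal projective presentation $P_1\to P_0$ of $M$. Every object of $\cT$ has the form $X_M\oplus P[1]$ with $P\in\add\Gamma$. Every map $M\to M'$ lifts to a morphism $X_M\to X_{M'}$, and a lift of an isomorphism is an isomorphism.

By Lemmas \ref{loc} and \ref{crit}, an object $X\in\cT$ lies in $\cC_0$ if and only if $\Hom_\cC(X,B[1])=0$ for all $B\in\cA$. This means that its presentation becomes injective over $K$. Hence
\begin{equation}\label{C0}
X_M\oplus P[1]\in\cC_0\iff(\Omega^2M)_K=0\ \text{ and }\ H^0(P)_K=0,
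\end{equation}
where $\Omega^2M$ is the second syzygy of $M$ over $J$.

\begin{lemma}\label{syz}
Let $M=M(w,V)$ be non-zero. Then $(\Omega^2M)_K=0$ if and only if no finite end of $w$ points to a cusp.
\end{lemma}

\begin{proof}
We compute on the cover, where the algebra is gentle. The projective cover of $k_w$ has one summand for each source of $w$. Its kernel is the direct sum of one projective for each inner sink of $w$, and of one term for each finite end.

To describe this term, let $f$ be the last arc, and let $b\colon f\to g$ and $c\colon g\to e$ be the corners of the triangle beyond it, with missing corners read as zero. Thus $c$ lies at the vertex to which the end points. The term is the uniserial module generated by $b$, and its syzygy is the uniserial module generated by $c$. The latter is infinite-dimensional exactly when $c$ lies at a cusp.

The stabilizers of arcs have order invertible in $k$. So induction and completion turn these projective covers into projective covers of $J$-modules, and the lemma follows.
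\end{proof}

\subsection{The classification}

\begin{definition}
An \emph{open curve} is an unordered pair of distinct vertices of the cover which are not the endpoints of a boundary segment. It is \emph{labelled} by choosing an integer for each of these vertices which is a cusp.
\end{definition}

The $G$-orbits of such pairs are the open curves of the introduction. Similarly, the $G$-orbits of loops are the closed curves considered there.

Let $\gamma$ be a labelled open curve. Push each of its ends at a cusp into a spiral around that cusp, following the arrows, and record the arcs crossed by a reduced representative. If $\gamma$ is an arc of the lifted triangulation with both ends over $\cM$, nothing is crossed. In all other cases we obtain a labelled open walk $w(\gamma)$, none of whose finite ends points to a cusp. Every such walk arises from a unique $\gamma$: the ends of $\gamma$ are the cusps of the tails and the vertices to which the finite ends point. This bijection is equivariant, so $G_\gamma=G_{w(\gamma)}$. For a loop we put $w(\gamma)=\gamma$.

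\begin{theorem}\label{main}
The category $\cC_\tau$ is Krull--Schmidt. Its indecomposable objects are the following.
\begin{enumerate}
\item Objects $X(\gamma,V)$, where $\gamma$ is a labelled open curve or a loop, and $V$ is a finite-dimensional indecomposable representation of $G_\gamma$.
\item Objects $Y(p,\ell,n)$, where $p\in\cH$, $\ell\in\bZ$ and $n\geq1$.
\end{enumerate}
The only isomorphisms between them are those between objects $X(\gamma,V)$ whose pairs $(\gamma,V)$ are conjugate under $G$.

The module $h(Y(p,\ell,n))$ is $K[\theta]/\theta^n$, placed at the hole $p$ and generated in degree $-\ell$. The module $h(X(\gamma,V))$ is projective, and its generators lie in the degrees $-\ell$, where $\ell$ runs through the labels of $\gamma$.
\end{theorem}

\begin{proof}
By Theorem \ref{triples} it suffices to treat the category $\cE$. Let $(Z,N,\iota)$ be a triple. A finitely generated graded $K[\theta]$-module is a direct sum of shifts of $K[\theta]$ and of the $K[\theta]/\theta^n$. So the triple is the direct sum of one with $N$ torsion-free and of triples $(0,K[\theta]/\theta^n,0)$, shifted and placed at holes. The latter have endomorphism ring $K$. They define the objects $Y(p,\ell,n)$.

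Now let $N$ be torsion-free. Giving $N$ and $\iota$ amounts to giving the filtration $F_\ell=\iota(N^{-\ell})$ of $h^0(Z)$. By Proposition \ref{two} we have $Z\cong X_M\oplus P[1]$, subject to \eqref{C0}, and $h^0(Z)=M_K$. The triple is therefore the direct sum of $(X_M,F)$ and $(P[1],0)$.

By \eqref{C0}, the indecomposable summands of $P$ belong to arcs with no end at a hole. They have local endomorphism rings. There is one for each such ordinary arc and two for each such special arc. We take their shifts as the objects $X(\gamma,V)$ for which $\gamma$ is an arc of the triangulation with both ends over $\cM$.

The functor $(X_M,F)\mapsto(M,F)$ is a representation equivalence onto the category of filtered modules with $(\Omega^2M)_K=0$. By Theorem \ref{filt} and Lemma \ref{syz}, this category is Krull--Schmidt, and its indecomposable objects are the $M(w(\gamma),V)$ for the remaining $\gamma$. They define the other objects $X(\gamma,V)$.

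We have written every triple as a finite direct sum of triples with local endomorphism rings. The three kinds are distinguished by the torsion of $N$ and by $H^0(Z)$. Within the last kind, the isomorphisms are given by Theorem \ref{filt}. The description of $h$ holds by construction.
\end{proof}

In particular $\cC_\tau$ is idempotent complete. Proposition \ref{two} now locates Plamondon's subcategory.

\begin{corollary}\label{pr}
The indecomposable objects in the essential image of $\cT$ are the $X(\gamma,V)$ all of whose labels lie in $\{0,1\}$.
\end{corollary}

\begin{remark}\label{AP}
Suppose that $\cH=\emptyset$ and that $k$ is algebraically closed. There are then no labels and no objects $Y(p,\ell,n)$. An open curve gives one object, or two if it is its own inverse in the orbifold groupoid. A loop with cyclic stabilizer gives one object for each Jordan block. A loop with dihedral stabilizer gives, for each $n\geq1$, one object for each pair $\{\lambda,\lambda^{-1}\}$ with $\lambda\in k^*\setminus\{\pm1\}$, and four further objects. Recording $n$ as a power of the loop, we recover the five families of \cite{AP}.
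\end{remark}

\section{Examples}\label{s5}

\subsection{The annulus with one marked point}
There is one hole and one arc. The quiver is a single loop, the potential is zero, and $J=k[\![x]\!]$. The cover is an infinite fan around one cusp, and there are no loops.

The curve from the marked point to the hole, with label $\ell$, gives $\Gamma[\ell]$. The curve from the marked point to itself which winds $n+1$ times around the hole gives the cone of $x^n\colon\Gamma\to\Gamma$. The objects $Y(p,\ell,n)$ complete the list, and $Y(p,0,1)$ is $J$ itself. These three families resemble the line bundles on a projective line and the torsion sheaves at two of its points.

\subsection{The torus with one hole}
Here $Q$ is the Markov quiver, the potential is $a_1b_1c_1+a_2b_2c_2$, and $G$ is free of rank two. Every open curve has both ends at the hole and has trivial stabilizer. It gives a family of indecomposable objects indexed by $\bZ^2$, of which exactly four lie in the image of $\cT$. The remaining indecomposable objects are the band objects and the $Y(p,\ell,n)$. The same description holds for a closed surface of any positive genus with one hole.

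\subsection{A curve around a puncture}
Let $e$ be a special arc based at a hole, viewed as an open curve. Its two ends are exchanged by an involution of $G$. With equal labels at the two ends it gives two objects; for the label $0$ these are $e^+\Gamma$ and $e^-\Gamma$. With distinct labels its stabilizer is trivial, and it gives a single indecomposable object. The underlying module $eJ=e^+J\oplus e^-J$ still decomposes, but the filtration is not compatible with any decomposition. So the splitting at a puncture described in \cite{AP} takes place exactly when the two labels agree.

\end{document}
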